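\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{remark}
\newtheorem{nx}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\av}[1]{\big\langle #1\big\rangle_r}

\begin{document}
\title[Bloch's principle for Cartan's second main theorem]{Bloch's principle for Cartan's second main theorem and normal families for $N+2$ moving hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a second main theorem of Cartan type for holomorphic maps $f$ of the unit disc into $\P^N(\C)$. It has truncated multiplicities, and the only initial datum in its error term is the distance from $f(0)$ to a fixed finite union of hyperplanes. This turns degeneracy theorems for entire curves into normality theorems. We extend the Bloch--Cartan theorem to meromorphic mappings of several variables which are ramified over $N+2$ moving hypersurfaces. We also show that Fermat hypersurfaces of high degree, and the pairs to which the theorem of Ru and Vojta applies, are Kobayashi hyperbolic modulo a proper algebraic subset, as conjectured by Lang.
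\end{abstract}
\maketitle

\section{Introduction.}

Bloch's principle predicts that behind every theorem of Picard type on the complex plane there is a theorem on families of maps of the disc. If the condition in question excludes all nonconstant entire curves, the prediction can be confirmed by the rescaling lemma of Zalcman \cite{Za} and Brody \cite{Br}. This is the situation for $2N+1$ hypersurfaces in general position in $\P^N=\P^N(\C)$. The study of meromorphically normal families, begun by Fujimoto \cite{Fu} and continued for moving targets by Quang--Tan \cite{QT} among others, led in this way to the following result of Dethloff, Thai and Trang (see Section 2 for the terminology).

\medskip\noindent
{\bf Theorem A.} (see \cite[Theorem 1.1]{DTT}) {\it Let $\mathcal F$ be a family of meromorphic mappings of a domain $D\subset\C^n$ into $\P^N$. To each $f\in\mathcal F$ attach $q\ge 2N+1$ moving hypersurfaces. Assume that their coefficients are locally uniformly bounded and that at some point of $D$ they are in general position uniformly in $f$. If the areas of their preimages are locally uniformly bounded, multiplicities being counted for $N+1$ of them, then $\mathcal F$ is meromorphically normal.}
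\medskip

The same paper shows that, for the remaining hypersurfaces, components of high multiplicity can be disregarded if all the hypersurfaces lie in a linear system with $N+1$ generators.

With $N+2\le q\le 2N$ targets, entire curves may exist, although they are degenerate. Rescaling then gives no contradiction, because the limit curve can be one of them. The model result here is the theorem of Bloch \cite{Bl} and Cartan \cite{Ca1}. Realize $\P^N$ as the hyperplane $x_0+\dots+x_{N+1}=0$ of $\P^{N+1}$, put $x_I=\sum_{j\in I}x_j$, and set
\begin{equation}\label{diag}
H_j=\{x_j=0\},\qquad Z_0=\bigcup_{\emptyset\ne I\subsetneq\{0,\dots,N+1\}}\{x_I=0\}.
\end{equation}

\noindent
{\bf Theorem B.} (\cite{Bl,Ca1}, see also \cite{KK}) {\it The holomorphic maps of the unit disc into $\P^N$ which omit $H_0,\dots,H_{N+1}$ and send $0$ into a fixed compact subset of $\P^N\setminus Z_0$ form a normal family.}
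\medskip

Outside the reach of negative curvature methods (see \cite{De}), results of this kind have remained rare. McQuillan \cite{McQ} proved Bloch's principle for surfaces. Yamanoi \cite{Ya} proved it for subvarieties of semi-abelian varieties, a setting which applies to maps omitting $N+2$ fixed hypersurfaces. Eremenko, Xu and Zhang \cite{EXZ} recently settled the modified Cartan conjecture, which refines Theorem B. The last two works concern maps which omit the boundary divisor.

Many degeneracy theorems lie outside these settings. Examples are Green's theorem on Fermat hypersurfaces \cite{Gr} and the theorems of Levin \cite{Le}, Autissier \cite{Au} and Ru--Vojta \cite{RV}, which grew out of the method of Corvaja--Zannier \cite{CZ}. All of them can be derived from Cartan's second main theorem \cite{Ca2}, in the general form due to Vojta \cite{Vo} and Ru \cite{Ru}. Vojta also showed that, for entire curves, linear nondegeneracy can be replaced by the condition of not lying in a fixed finite union of proper subspaces. On a disc, however, Cartan's proof leaves the term $-\log|W(0)|$, where $W$ is the Wronskian. This term is large whenever the $N$-jet of the map at $0$ is close to any hyperplane at all. So one is led to ask: {\it Is there a second main theorem on the disc which is uniform for all maps whose centre stays away from a fixed proper algebraic subset?}

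Our main result answers this question. For $f:\Delta\to\P^N$ and $1/2\le r<R<1$ put
$$
\cE_f(Z)=1+\log\frac1{\dist(f(0),Z)}+\log^+T_f(R)+\log\frac1{R-r}.
$$
For hyperplanes $H_1,\dots,H_q$ put
\begin{equation}\label{lanu}
\lambda(x)=\max_J\sum_{j\in J}\log\frac1{\dist(x,H_j)},\qquad
\nu_f(a)=\max_J\sum_{j\in J}\nu(f,H_j)(a),
\end{equation}
where $J$ runs over the index sets for which the $H_j$, $j\in J$, are linearly independent. Finally let $\kappa_N=N(N+1)/2$.

\begin{thr}\label{T1}
Let $H_1,\dots,H_q$ be arbitrary hyperplanes in $\P^N$ and let $\eps>0$. Then there are a finite union $Z\supset\bigcup H_j$ of hyperplanes and a constant $C$ such that every holomorphic map $f:\Delta\to\P^N$ with $f(0)\notin Z$ satisfies, for all $1/2\le r<R<1$,
\begin{multline*}
\int_0^{2\pi}\lambda\big(f(re^{it})\big)\frac{dt}{2\pi}+\sum_{|a|<r}\big(\nu_f(a)-\kappa_N\big)^+\log\frac r{|a|}\\
\le (N+1+\eps)T_f(r)+C\,\cE_f(Z).
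\end{multline*}
In particular, if the hyperplanes are in general position, then
$$
(q-N-1-\eps)T_f(r)\le N_f^{[\kappa_N]}(r,H_1+\dots+H_q)+C\,\cE_f(Z).
$$
\end{thr}

No nondegeneracy is assumed, and no derivative of $f$ at $0$ occurs. For $N+2$ hyperplanes one can keep the classical exceptional set, at the price of a larger coefficient.

\begin{thr}\label{T2}
Let $H_j$ and $Z_0$ be as in \eqref{diag}, and let $\gamma_N=N(N+2)2^{(N+1)(N+2)}$. There is $C=C(N)$ such that every holomorphic map $f:\Delta\to\P^N$ with $f(0)\notin Z_0$ satisfies, for all $1/2\le r<R<1$,
$$
T_f(r)\le\gamma_N\,N_f^{[1]}(r,H_0+\dots+H_{N+1})+C\,\cE_f(Z_0).
$$
\end{thr}

The first application carries Theorem B into the setting of Theorem A. It needs only $N+2$ hypersurfaces and no linear system, and it disregards all components of high multiplicity.

\begin{thr}\label{T3}
Let $Q_1,\dots,Q_{N+2}$ be moving hypersurfaces over a domain $D\subset\C^n$, in weakly general position in $\P^N$. There are an integer $m$, depending only on $N$ and the degrees, and a moving hypersurface $P$ with the following property. Let $f_p:D\to\P^N$ be meromorphic mappings. Assume that the components of multiplicity less than $m$ of the divisors $\nu(f_p,Q_j)$ have locally uniformly bounded area, ignoring multiplicities. Then at least one of the following holds:

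a) $\{f_p\}$ has a meromorphically convergent subsequence on $D$;

b) $|P(z)(f_p(z))|/\|f_p(z)\|^{\deg P}\to0$ in measure on compact subsets of $D$.
\end{thr}

Lang \cite{La} conjectured that a variety of general type is Kobayashi hyperbolic modulo a proper algebraic subset. The next results prove cases of this conjecture and of its logarithmic and orbifold versions. They do so in the quantitative form of a {\it Landau estimate outside $Z$}, by which we mean a uniform bound
$$
f^\#(0)\le C\dist(f(0),Z)^{-C}
$$
for the Fubini--Study norm $f^\#$ of the derivative.

\begin{thr}\label{T4}
Let $F_d=\{\xi_0^d+\dots+\xi_{N+1}^d=0\}\subset\P^{N+1}$ and $d>N(N+1)(N+2)/2$. Then the holomorphic maps $\Delta\to F_d$ satisfy a Landau estimate outside a proper algebraic subset $Z$. Hence $F_d$ is Kobayashi hyperbolic modulo $Z$. If $d>(N+2)\gamma_N$, one can take for $Z$ the set where some nonempty proper partial sum of $\sum\xi_j^d$ vanishes.
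\end{thr}

For $N=2$, hyperbolicity modulo a curve also follows from \cite{Gr} and \cite{McQ}. For $N\ge3$ it appears to be new. Note that $F_d$ is then simply connected and contains lines.

For a big divisor $L$ and an effective divisor $D$, Ru and Vojta put
$$
\beta(L,D)=\liminf_{k\to\infty}\frac{\sum_{i\ge1}h^0(kL-iD)}{k\,h^0(kL)} .
$$

\begin{thr}\label{T5}
Let $D_1,\dots,D_q$ be nonzero effective divisors in general position on a projective manifold $X$. Assume that $\sum b_jD_j-L$ is big for some big divisor $L$ and some rational numbers $0<b_j<\beta(L,D_j)$. Then there are an integer $m$ and a proper algebraic subset $Z\subset X$ such that the holomorphic maps $\Delta\to X$ which intersect every $D_j$ with multiplicity at least $m$ satisfy a Landau estimate outside $Z$. Hence $X\setminus\bigcup D_j$ is Kobayashi hyperbolic modulo $Z$.
\end{thr}

The corresponding statements for entire curves are due to Ru--Vojta \cite{RV} and, with multiplicities, to Rousseau--Turchet--Wang \cite{RTW}. As an example, we get the finite form of Autissier's theorem \cite{Au}.

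\begin{cor}\label{C6}
The conclusion of Theorem \ref{T5} holds for any $q\ge2n$ ample effective divisors in general position on a projective manifold of dimension $n\ge2$.
\end{cor}

\begin{nx}
The number $N+2$ in Theorem \ref{T3} is optimal. For $c_j\ne0$, the maps $(1:c_1\exp(e^{pz}):c_2:\dots:c_N)$ omit $N+1$ hyperplanes and have no meromorphically convergent subsequence on $\Delta$. On the left half of $\Delta$ they converge to an arbitrarily prescribed point of the torus. For $N\ge2$, entire curves in $\{x_0+x_1=0\}$ show that b) cannot be dropped.
\end{nx}

\begin{nx}
In Theorem \ref{T1} the sum of the hyperplanes is truncated at level $\kappa_N$, as in the function field inequality of Brownawell--Masser \cite{BM}. We do not prove the version with each hyperplane truncated at Cartan's level $N$. The set $Z$ depends on $\eps$, and $C$ is obtained by compactness. In Theorem \ref{T3}, unlike Theorem A, the hypersurfaces do not depend on the map.
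\end{nx}

We close the introduction with the ideas of the proof. We replace the Wronskian by a piecewise linear function of the quantities $\log|\La f|$, where $\La$ runs over finitely many linear forms. This function contains no derivative, so it is controlled at the origin by $f(0)$ alone. It is the Lov\'asz extension \cite{Lo} of a supermodular function on the subspaces of linear forms. The key Lemma \ref{main} says that, after a correction, it obeys the maximum principle up to a constant independent of $f$. The proof rescales at a point of maximum, in the spirit of \cite{Za,Br} and of the potential theoretic method of Eremenko--Sodin \cite{ES}. The limit may be degenerate, but supermodularity supplies a combination of Wronskians adapted to it. That step is the slope argument familiar from Nochka's weights \cite{No}, from Faltings--W\"ustholz \cite{FW} and from \cite{Vo}.

One also needs a supermodular function which is close to the dimension on the given subspaces and involves only finitely many forms. The lattice generated by the $H_j$ is infinite in general, so here we use arithmetic. We subtract from the dimension a small multiple of a height, and Northcott's finiteness property makes $Z$ a finite union.

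\section{Basic notions.}

\subsection{Nevanlinna functions.}
We write $\Delta(a,r)$ for an open disc, $\Delta=\Delta(0,1)$, and $\av{u}$ for the mean of $u$ on $|z|=r$. We use the chordal distance on $\P^N$ and put $\lambda_Z=-\log\dist(\cdot,Z)\ge0$. If $H=\ker L$ with $\|L\|=1$, then $\lambda_H(x)=\log(\|x\|/|Lx|)$.

A holomorphic map $f:\Delta\to\P^N$ and a reduced representation of it are denoted by the same letter. For a divisor $H$ with $f(0)\notin H$, let $\nu(f,H)(a)$ be the multiplicity of $f^*H$ at $a$, and set
\begin{gather*}
T_f(r)=\av{\log\|f\|}-\log\|f(0)\|,\\
N_f^{[k]}(r,H)=\sum_{|a|<r}\min\{\nu(f,H)(a),k\}\log\frac r{|a|},\qquad N_f=N_f^{[\infty]}.
\end{gather*}
For a hyperplane $H$, Jensen's formula gives
\begin{equation}\label{fmt}
\av{\lambda_H(f)}+N_f(r,H)=T_f(r)+\lambda_H(f(0)).
\end{equation}
We say that $f$ intersects $H$ with multiplicity at least $m$ if every nonzero value of $\nu(f,H)$ is at least $m$.

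\subsection{Meromorphic mappings and moving hypersurfaces.}
Meromorphic mappings $f_p:D\to\P^N$ {\it converge meromorphically} if, near each point of $D$, they have reduced representations which converge uniformly to a holomorphic map into $\C^{N+1}$ that is not identically zero \cite{Fu}. A family is {\it meromorphically normal} if each of its sequences has such a subsequence.

A {\it moving hypersurface} is a nonzero homogeneous polynomial $Q(z)(\omega)$ in $\omega\in\C^{N+1}$, of positive degree, with coefficients holomorphic in $z\in D$. We denote the zero divisor of $Q(z)(f(z))$ by $\nu(f,Q)$, with $\nu(f,Q)=\infty$ if this function vanishes identically. Moving hypersurfaces are in {\it weakly general position} if, for some $z$, no $N+1$ of them have a common zero in $\P^N$. Divisors on a projective manifold are in {\it general position} if any $k$ of them meet in codimension at least $k$.

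Area means $(2n-2)$-dimensional Hausdorff measure. We use the following theorem of Stoll \cite[Theorems 2.24 and 3.6]{St}. If nonnegative divisors on a ball have bounded area counting multiplicities, then on any smaller concentric ball a subsequence is defined by holomorphic functions which converge locally uniformly to a function $\not\equiv0$.

\subsection{Landau estimates.}\label{Lan}
Let $X$ be a subvariety of a projective space, and let $\mathcal F$ be a family of holomorphic maps $\Delta\to X$ which is invariant under the automorphisms of $\Delta$. A Landau estimate outside $Z$ gives
$$
\dist(f(z),Z)^Cf^\#(z)\le C/(1-|z|^2)\qquad(f\in\mathcal F,\ z\in\Delta).
$$
So the Kobayashi pseudodistance formed with chains of discs from $\mathcal F$ dominates a positive multiple of the length pseudodistance of $\dist(\cdot,Z)^C\,ds_{FS}$. It therefore separates each point outside $Z$ from every other point. This is what hyperbolicity modulo $Z$ means.

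\subsection{Weights.}\label{wt}
A {\it weight} on a finite dimensional complex vector space is a nondecreasing real function $\theta$ on its subspaces which takes finitely many values and satisfies
$$
\theta(0)=0,\qquad \theta(A)+\theta(A')\le\theta(A+A')+\theta(A\cap A').
$$
The last property is called supermodularity.

Let $V$ be the space of linear forms on $\C^{N+1}$, and let $\cL\subset V$ be a finite set of pairwise nonproportional forms of norm one. A weight $\theta$ on $V$ is {\it supported by} $\cL$ if $\theta(A)=\theta(\spn(A\cap\cL))$ for all $A$. In this case put $w=\theta(V)$. For $y\in\R^{\cL}$ let $A_y(t)=\spn\{\La\in\cL:y_\La\le t\}$ and
\begin{equation}\label{Psi}
\Psi(y)=\int_\R t\,d\theta(A_y(t))=wb-\int_{-\infty}^b\theta(A_y(t))\,dt\qquad(b\ge\max y_\La).
\end{equation}
The function $\Psi$ is nondecreasing in each variable, and adding $c$ to all variables adds $wc$ to it. Hence it is Lipschitz. It is linear on each closed cone on which the order of the variables is fixed.

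Let $H_j=\ker L_j$. We say that $(\theta,\cL)$ is {\it adapted} to $H_1,\dots,H_q$ if $\theta$ is supported by $\cL$, each $L_j$ is proportional to an element of $\cL$, and $\theta(\spn\{L_j:j\in J\})\ge\#J$ for each independent $J$. Then \eqref{Psi} with $b=\log\|x\|$ gives
\begin{equation}\label{up}
\Psi\big((\log|\La x|)_{\La\in\cL}\big)\le w\log\|x\|-\lambda(x).
\end{equation}

\section{Lemmas.}

Over number fields the first lemma is classical, see \cite{SV}. For finitely generated fields we use an elementary variant of the heights of \cite{Mo}.

\begin{lem}\label{height}
Let $K$ be a finitely generated field of characteristic zero and $V_K$ a finite dimensional $K$-vector space. There is a function $h\ge0$ on the subspaces of $V_K$ such that $h(0)=0$,
$$
h(W+W')+h(W\cap W')\le h(W)+h(W'),
$$
and, for each $c$, only finitely many $W$ satisfy $h(W)\le c$.
\end{lem}

\begin{proof}
The field $K$ is finite over some $k=\Q(t_1,\dots,t_s)$. Since $K$-subspaces are $k$-subspaces, it suffices to treat the $k$-subspaces of $k^e$.

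For $0\ne P\in\Z[t]$, let $\mathfrak m(P)$ be the mean of $\log|P|$ on the torus $|t_1|=\dots=|t_s|=2$. Jensen's formula and induction on $s$ give $\mathfrak m(P)\ge0$ and $\mathfrak m(P)\ge(\log2)\deg_{t_i}P$. By Mahler's inequality, the coefficients of $P$ have modulus at most $2^{\sum_i\deg_{t_i}P}e^{\mathfrak m(P)}$. So only finitely many $P$ have $\mathfrak m(P)\le c$.

Let $p_W$ be the Pl\"ucker vector of $W$ with coprime coordinates in $\Z[t]$. It is unique up to sign, and $p_0=1$. Let $h(W)$ be the mean of $\log\|p_W\|$ on the same torus, for the Euclidean norm. Then $h(W)\ge\mathfrak m(P)$ for each nonzero coordinate $P$ of $p_W$. This proves nonnegativity and finiteness.

Let $a$ be the wedge product of a basis of $W\cap W'$. Let $b$ and $b'$ be the wedge products of vectors completing it to bases of $W$ and $W'$. Write
$$
a=\alpha\,p_{W\cap W'},\quad a\wedge b=\beta\,p_W,\quad a\wedge b'=\beta'p_{W'},\quad a\wedge b\wedge b'=\alpha'p_{W+W'}.
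$$
The element $P=\alpha\alpha'/\beta\beta'\in k^*$ does not depend on the bases. Let $\mathcal O$ be the localization of $\Z[t]$ at a prime element. It is a discrete valuation ring, so the three bases can be chosen to be bases of the intersections of $W\cap W'$, $W$ and $W'$ with $\mathcal O^e$. Then $\alpha,\beta,\beta'$ are units and $\alpha'\in\mathcal O$. As this holds for every $\mathcal O$, we get $P\in\Z[t]$.

At almost every point of the torus, projecting orthogonally to the factors of $a$ and applying Hadamard's inequality gives $\|a\|\,\|a\wedge b\wedge b'\|\le\|a\wedge b\|\,\|a\wedge b'\|$. In other words,
$$
|P|\,\|p_{W\cap W'}\|\,\|p_{W+W'}\|\le\|p_W\|\,\|p_{W'}\|.
$$
Take logarithms, integrate, and use $\mathfrak m(P)\ge0$.
\end{proof}

\begin{lem}\label{w1}
For any hyperplanes $H_1,\dots,H_q$ and any $\eps>0$ there is an adapted pair $(\theta,\cL)$ with $w\le N+1+\eps$.
\end{lem}

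\begin{proof}
Let $K\subset\C$ be the field generated by the coefficients of the $L_j$, and let $V_K\subset V$ consist of the forms with coefficients in $K$. For $\tau>0$ and a complex subspace $A\subset V$ put
$$
\theta_\tau(A)=\max\{\dim_KW-\tau h(W):\ W\subset A\cap V_K\ \text{a $K$-subspace}\}.
$$
Since $W=0$ is allowed, only the finitely many $W$ with $h(W)\le(N+1)/\tau$ matter. Choose $\cL$ to contain, up to scalars, the $L_j$ and a basis of each such $W$.

If $W$ and $W'$ realize the maxima for $A$ and $A'$, then $W+W'$ and $W\cap W'$ are admissible for $A+A'$ and $A\cap A'$. By Lemma \ref{height}, $\theta_\tau$ is therefore a weight supported by $\cL$, and $\theta_\tau(V)\le N+1$. Let $c=1+\eps/(N+1)$. For small $\tau$ we have $c\,\theta_\tau(\spn\{L_j:j\in J\})\ge\#J$ for all independent $J$. Take $\theta=c\,\theta_\tau$.
\end{proof}

\begin{lem}\label{w2}
For the hyperplanes in \eqref{diag} there is an adapted pair $(\theta,\cL)$ with $\bigcup_{\La\in\cL}\ker\La=Z_0$ and $w=N+2-2^{-(N+1)(N+2)}$.
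\end{lem}

\begin{proof}
Call $I\subset\{0,\dots,N+1\}$ a {\it block} of a subspace $A$ if it is minimal among the nonempty sets with $x_I\in A$. Every nonempty $I$ with $x_I\in A$ is a disjoint union of blocks. In particular this holds for the full index set. Let $M=2^{N+2}$ and
$$
\theta(A)=\sum_{I\text{ block of }A}M^{1-\#I}\ -\ M^{-N-1}.
$$
Then $\theta\ge0$ and $\theta(0)=0$.

To prove supermodularity, consider the terms of the sums for $A$ and $A'$. A block $I$ of $A$ or of $A'$ with $x_I\in A\cap A'$ is a block of $A\cap A'$, and we cancel one term for each such $I$. After this, each $I$ occurs at most once. A remaining $I$ is either a block of both spaces, or a block of one of them with $x_I$ not in the other.

If a remaining $I$ is a block of $A+A'$, we cancel its term too. Otherwise $I$ splits into smaller blocks of $A+A'$, and in both cases above at least one of these, say $I'$, has $x_{I'}\notin A\cup A'$. The term of $I'$ has not been used in any cancellation, and it is at least $M$ times the term of $I$. There are at most $M$ sets $I$, so supermodularity follows.

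Thus $\theta(A\oplus A')\ge\theta(A)+\theta(A')$, and $\theta$ is nondecreasing. It is supported by the normalized forms $x_I$. We have $\theta(\C x_j)=1+M^{-N}-M^{-N-1}\ge1$, so the pair is adapted. The blocks of $V$ are the singletons, which gives the value of $w$.
\end{proof}

\begin{lem}\label{HN}
Let $\vartheta$ be a weight on a space $U\neq0$. There are subspaces $F_1\subset\dots\subset F_s=U$ and numbers $c_k\ge0$ such that
$$
\vartheta(A)\le\sum_kc_k\dim(A\cap F_k)\qquad\text{for all }A\subset U,
$$
with equality for $A=U$.
\end{lem}

\begin{proof}
Let $F_0=0$. Choose $F_k\supsetneq F_{k-1}$ successively so as to maximize
$$
\mu_k=\frac{\vartheta(F_k)-\vartheta(F_{k-1})}{\dim(F_k/F_{k-1})}.
$$
By maximality $\mu_1\ge\dots\ge\mu_s\ge0$. Put $\mu_{s+1}=0$ and $c_k=\mu_k-\mu_{k+1}$. For $A_k=A\cap F_k$, supermodularity gives
$$
\vartheta(A_k)-\vartheta(A_{k-1})\le\vartheta(A_k+F_{k-1})-\vartheta(F_{k-1})\le\mu_k\dim(A_k/A_{k-1}),
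$$
with equalities if $A=U$. Now sum over $k$.
\end{proof}

\begin{lem}\label{Sch}
a) Let $g_1,g_2$ be holomorphic on $\Delta$, and let each of $g_1$, $g_2$, $g_1+g_2$ have at most $n_0$ zeros. Write $g_1/g_2=e^\psi P_1/P_2$, where $P_i$ is the monic polynomial with the zeros of $g_i$. Then
$$
|\psi^{(l)}(0)|\le C(n_0,l)\,\big(1+|\operatorname{Re}\psi(0)|\big)\qquad(l\ge1).
$$

b) There is an absolute constant $C$ with the following property. If $\varphi$ is holomorphic and omits $0$ and $-1$ on $t_1<|z|<t_2$, then on $\{z\ne0:2t_1\le|z|\le t_2/2\}$ either $|\varphi|\le C$ everywhere or $|\varphi|\ge1/C$ everywhere.
\end{lem}

\begin{proof}
a) Choose a circle $|z|=t\in[1/2,3/4]$ whose distance from all these zeros is at least a positive constant $c(n_0)$. By Schottky's theorem, on this circle either $|g_1/g_2|\ge1$ everywhere or $|g_1/g_2|\le C$ everywhere. Also $\log|P_1/P_2|$ is bounded there in terms of $n_0$. So one of the functions $C'\pm\operatorname{Re}\psi$ is positive on $|z|\le t$, and Carath\'eodory's inequality applies.

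b) If $C$ is large and both alternatives fail, Schottky's theorem gives two circles about $0$ with $|\varphi|>2$ on the first and $|\varphi|<1/2$ on the second. On the second, $1+\varphi$ has winding number $0$. So the same holds on the first, where $\varphi$ and $1+\varphi$ have equal winding numbers. Hence $\log|\varphi|$ has the same mean on both circles, which is absurd.
\end{proof}

We now prepare the key lemma. Fix a weight $\theta$ on $V$ supported by $\cL$, numbers $\eta>0$ and $\kappa>Nw/2$, and an integer $n_0>\kappa/\eta$. Let $\cL'$ be the indexed family consisting of $\cL$ and of the sums $\La+\La'$ over the two-element subsets of $\cL$. For $y\in\R^{\cL'}$ put
$$
\Phi(y)=\Psi(y|_\cL)+\eta\sum_{\La\in\cL'}y_\La+\eta\sum_{\{\La,\La'\}\subset\cL}\max(y_\La,y_{\La'}).
$$
This function has the properties of $\Psi$ listed after \eqref{Psi}, with $w$ replaced by $w'=w+\eta(\#\cL)^2$.

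Let $G\subset\C$ be a bounded domain. Let $f:G\to\C^{N+1}$ be holomorphic, and assume that $\Pi=\prod_{\La\in\cL'}\La f$ has finitely many zeros. Call a closed disc {\it heavy} if it is not contained in $G$, or if it contains at least $n_0$ zeros of $\Pi$ counted with multiplicity. Let $\delta(z)\ge0$ be the least radius of a heavy disc with centre $z$. The function $\delta$ is $1$-Lipschitz on $\C$.

Where $\delta(z)>0$, let $y_\La(z)$ be the mean of $\log|\La f|$ on the circle with centre $z$ and radius $\delta(z)/2$. This is a continuous function. Away from the zeros $b$ of $\La f$, Jensen's formula reads
\begin{equation}\label{jen}
y_\La(z)=\log|\La f(z)|+\sum_b\log^+\frac{\delta(z)}{2|z-b|}.
\end{equation}
On $\{\delta>0\}$ define
$$
S(z)=\Phi(y(z))-\kappa\log\delta(z).
$$

\begin{lem}\label{main}
There is a constant $C$, independent of $G$ and $f$, with the following property. Let $B\subset\{\delta>0\}$ be open and let $h$ be harmonic on $B$. If $\limsup(S-h)\le0$ at every boundary point of $B$, then $S-h\le C$ on $B$.
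\end{lem}

\begin{proof}
Let $Y$ be the union of $\C\setminus G$ and the zero set of $\Pi$. Call a point $x$ {\it well placed} if $Y\cap\overline\Delta(x,6\delta(x))$ has diameter at least $\delta(x)/6$. Suppose that $M=\sup_B(S-h)>0$. Then $M$ is attained at some $x_0\in B$.

\smallskip\noindent
{\bf Step 1.} {\it There is a uniform $C_0$ such that, if $M>C_0$, some well placed $x\in B$ has $(S-h)(x)\ge M-C_0$.}

We may assume that $x_0$ is not well placed. Put $\delta_0=\delta(x_0)$ and choose $a\in Y$ with $|a-x_0|=\delta_0$. Let $t_1<|z-a|<t_2$ be the largest annulus about $a$ which contains $x_0$ and misses $Y$. Then $0\le t_1<\delta_0/6$ and $5\delta_0\le t_2<\infty$. The disc $\overline\Delta(a,t_1)$ contains $Y\cap\overline\Delta(x_0,\delta_0)$, so it is heavy. Hence
\begin{equation}\label{neck}
\tfrac12|z-a|\le\dist(z,Y)\le\delta(z)\le\tfrac32|z-a|
\end{equation}
on $\mathcal A=\{z\ne a:2t_1\le|z-a|\le t_2/2\}$. By \eqref{jen}, $y_\La=\log|\La f|+O(1)$ on $\mathcal A$.

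By Lemma \ref{Sch} b), for distinct $\La,\La'\in\cL$ one of the inequalities $y_\La\le y_{\La'}+C$ and $y_{\La'}\le y_\La+C$ holds on all of $\mathcal A$. Since every tournament has a Hamiltonian path, $\cL$ can be enumerated so that $y_{\La_i}\le y_{\La_{i+1}}+C$ on $\mathcal A$ for all $i$. So $y(z)$ stays within a bounded distance of one cone on which $\Phi$ is linear. With \eqref{neck} this gives $|S-H|\le C_1$ on $\mathcal A$, where $H$ is harmonic near $\mathcal A$ and $C_1$ is uniform.

Apply the maximum principle to $H-h$ on $B\cap\operatorname{int}\mathcal A$. Note that $a\notin B$ if $t_1=0$, since then $\delta(a)=0$. If $M>2C_1$, we obtain $x\in B$ with $(S-h)(x)\ge M-2C_1$, and with $|x-a|=2t_1>0$ or $|x-a|=t_2/2$. The set $Y$ contains $a$ and points at distances $t_1$ and $t_2$ from $a$. By \eqref{neck}, $x$ is well placed in both cases.

\smallskip\noindent
{\bf Step 2.} {\it Rescaling.}

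Suppose that the lemma fails. Then there are data $G_p,f_p,B_p,h_p$ with $M_p\to\infty$, and points $x_p$ as in Step 1. An affine change of the variable alters $S_p$ by a constant, which we absorb in $h_p$. So we may assume that $x_p=0$ and $\delta_p(0)=1$.

We pass to subsequences without further mention. From now on $\delta$ denotes the locally uniform limit of the $\delta_p$, and constants may depend on the limit objects. Let $\Omega$ be the component of $\{\delta>0\}$ which contains $0$. Then
\begin{equation}\label{del}
\delta(z)\le1+|z|,\qquad\Delta(z,\delta(z))\subset\Omega\qquad(z\in\Omega).
\end{equation}
Each compact subset of $\Omega$ lies in $G_p$ for large $p$ and contains a bounded number of zeros of $\Pi_p$. So we may assume that the zero divisors of the $\La f_p$, $\La\in\cL'$, converge on $\Omega$. Let $\Xi$ be the union of the supports of the limits. It is discrete in $\Omega$. Each disc $\Delta(z,\delta(z))$ contains fewer than $n_0$ limit zeros.

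On domains exhausting $\Omega$ we can write
$$
\La f_p=e_{\La,p}\,g_{\La,p},
$$
where $e_{\La,p}$ has no zeros and $g_{\La,p}\to g_\La\not\equiv0$ locally uniformly. Indeed, take a holomorphic function $g_\La$ with the limit divisor. On a relatively compact subdomain whose boundary avoids $\Xi$, multiply it by the quotient of the monic polynomials which have the zeros of $\La f_p$ and of $g_\La$ there. Then use a diagonal argument.

For distinct $\La,\La'\in\cL$, the quotient $\La f_p/\La'f_p$ eventually omits $0,-1,\infty$ on each compact subset of the connected set $\Omega\setminus\Xi$. By Montel's theorem we may assume that it tends to $0$, to $\infty$, or to a holomorphic function without zeros. So $\cL$ splits into classes $\cL_1,\dots,\cL_s$ such that the limit is finite and nonzero within a class, and is zero if $\La$ lies in an earlier class than $\La'$.

For each $i$ let $e_{i,p}=e_{\La,p}$ for one chosen $\La\in\cL_i$. By the maximum principle, convergence of holomorphic functions on $\Omega\setminus\Xi$ extends to $\Omega$. So we may replace $e_{\La,p}$ by $e_{i,p}$ for all $\La\in\cL_i$, changing $g_{\La,p}$ and $g_\La$ accordingly. For the same reason $e_{i,p}/e_{i+1,p}\to0$ locally uniformly on $\Omega$.

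Put $R_0=0$, $R_i=\spn(\cL_1\cup\dots\cup\cL_i)$ and $w_i=\theta(R_i)-\theta(R_{i-1})$, so that $\sum w_i=w$. Let $U_i$ be the span of the functions $g_\La$, $\La\in\cL_i$. The formula $\pi_i(\La)=\lim\La f_p/e_{i,p}$ defines a linear surjection $\pi_i:R_i\to U_i$, and
$$
\cL\cap\ker\pi_i=\cL_1\cup\dots\cup\cL_{i-1}.
$$
The kernel may well be larger than $R_{i-1}$. But $\theta$ is supported by $\cL$, so $\theta(\ker\pi_i)=\theta(R_{i-1})$. Therefore
$$
\vartheta_i(A)=\theta(\pi_i^{-1}A)-\theta(R_{i-1})
$$
is a weight on $U_i$, with $\vartheta_i(U_i)=w_i$.

\smallskip\noindent
{\bf Step 3.} {\it The limit inequality.}

Define
$$
\Psi_i(y)=\int_\R t\,d\theta\big(R_{i-1}+\spn\{\La\in\cL_i:y_\La\le t\}\big).
$$
If the variables of each class are smaller than those of the next class, then $\Phi(y)$ equals
$$
\Phi_\infty(y)=\sum_i\Psi_i(y)+\sum_{\La\in\cL'}\eta_\La y_\La+\frac\eta2\sum_i\sum_{\{\La,\La'\}\subset\cL_i}|y_\La-y_{\La'}|
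$$
for certain constants $\eta_\La\ge\eta$. Adding a number to all variables of one class, or to a single variable outside $\cL$, changes $\Phi_\infty$ by a fixed multiple of that number.

Let $y_\La(z)$ now be the mean of $\log|g_\La|$ on the circle with centre $z$ and radius $\delta(z)/2$. By Jensen's formula and the convergence of the zeros, $y_{\La,p}=\log|e_{\La,p}|+y_\La+o(1)$ locally uniformly on $\Omega$. Hence
$$
S_p=H_p+S_\infty+o(1),\qquad S_\infty=\Phi_\infty(y)-\kappa\log\delta,
$$
locally uniformly, where $H_p$ is harmonic and $S_\infty$ is continuous.

Put $u_p=\max(H_p-h_p-M_p,\,-M_p/2)$ on $B_p$, and $u_p=-M_p/2$ elsewhere. Fix a domain $\Omega'\Subset\Omega$ and let $p$ be large. The boundary condition shows that $u_p=-M_p/2$ near $\Omega'\cap\partial B_p$. So $u_p$ is subharmonic on $\Omega'$. Moreover $u_p+S_\infty\le o(1)$ on $\Omega'$, and $u_p(0)$ is bounded below by Step 1. Thus a subsequence converges in $L^1_{\rm loc}(\Omega)$ to a subharmonic function $u\not\equiv-\infty$. It satisfies
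\begin{equation}\label{lim}
u+\Phi_\infty(y)\le\kappa\log\delta
\end{equation}
almost everywhere on $\Omega$, and hence everywhere, by the submean inequality.

\smallskip\noindent
{\bf Step 4.} {\it Wronskians.}

Fix $i$ and $z\in\Omega$. Let $b$ be the largest of the numbers $y_\La(z)$, $\La\in\cL_i$, and let $b-\omega_i(z)$ be the smallest. Put $U(t)=\spn\{g_\La:\La\in\cL_i,\ y_\La(z)\le t\}$. Let $F\subset U_i$ be a subspace of dimension $k$, and let $W_F\not\equiv0$ be the Wronskian of a basis of $F$. We claim that
\begin{equation}\label{wr}
\begin{split}
\log|W_F(z)|\le{}& kb-\int_{-\infty}^b\dim(F\cap U(t))\,dt\\
&-\binom k2\log\delta(z)+C\log(2+\omega_i(z)),
\end{split}
\end{equation}
with $C$ independent of $z$.

Map $\Delta(z,\delta(z))$ affinely onto $\Delta$. In the new variable write $g_\La=P_\La e^{\psi_\La}$, where $P_\La$ is monic of degree less than $n_0$ with roots in $\Delta$. Then $\operatorname{Re}\psi_\La(0)=y_\La(z)+O(1)$. Fix $\La_0\in\cL_i$ with $y_{\La_0}(z)=b$, and let $\La\in\cL_i$ be another form. The function $g_\La+g_{\La_0}$ is the limit of $(\La+\La_0)f_p/e_{i,p}$. So either it has fewer than $n_0$ zeros in the disc, or it vanishes identically, in which case $\psi_\La-\psi_{\La_0}$ is constant. By Lemma \ref{Sch} a),
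$$
\big|(g_\La e^{-\psi_{\La_0}})^{(l)}(0)\big|\le C(2+\omega_i(z))^Ne^{y_\La(z)-b}\qquad(\La\in\cL_i,\ 0\le l\le N).
$$

Each ordering of $\cL_i$ defines a flag in $U_i$, formed by the spans of the initial segments. For each ordering choose, once and for all, a basis of $F$ adapted to this flag. Express each basis vector through the $g_\La$ of the shortest initial segment whose span contains it. Now use an ordering in which $y_\La(z)$ is nondecreasing. The basis vectors then satisfy the last estimate with $y_\La(z)$ replaced by the jumps $t_1,\dots,t_k$ of the function $t\mapsto\dim(F\cap U(t))$.

Multiplying $k$ functions by $e^{-\psi_{\La_0}}$ multiplies their Wronskian by $e^{-k\psi_{\La_0}}$. The change of variable multiplies it by $\delta(z)^{\binom k2}$. Only finitely many bases occur, $k\le N+1$, and
$$
t_1+\dots+t_k=kb-\int_{-\infty}^b\dim(F\cap U(t))\,dt.
$$
Expanding the determinant proves \eqref{wr}.

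Let $F_k$ and $c_k$ be given by Lemma \ref{HN} for $\vartheta_i$, and put
$$
v_i=\sum_kc_k\log|W_{F_k}|,\qquad \alpha_i=\sum_kc_k\binom{\dim F_k}2 .
$$
Then $v_i$ is subharmonic on $\Omega$. Since $\sum c_k\dim F_k=w_i$, we have $\alpha_i\le Nw_i/2$. By the monotonicity of $\theta$ and Lemma \ref{HN},
\begin{align*}
\Psi_i(y(z))&\ge w_ib-\int_{-\infty}^b\vartheta_i(U(t))\,dt\\
&\ge\sum_kc_k\Big(b\dim F_k-\int_{-\infty}^b\dim(F_k\cap U(t))\,dt\Big).
\end{align*}
So \eqref{wr} gives
\begin{equation}\label{vi}
v_i\le\Psi_i(y)-\alpha_i\log\delta+\tfrac\eta2\,\omega_i+C .
\end{equation}

\smallskip\noindent
{\bf Step 5.} {\it The contradiction.}

Put $\sigma=\kappa-\sum\alpha_i$, so that $0<\sigma\le\kappa$. By \eqref{lim}, \eqref{vi} and $\log|g_\La|\le y_\La$, the subharmonic function
$$
v=u+\sum_iv_i+\sum_{\La\in\cL'}\eta_\La\log|g_\La|\not\equiv-\infty
$$
satisfies $v\le\sigma\log\delta+C$ on $\Omega$. By \eqref{del}, $v\le\sigma\log|z-a|+C$ for each $a\notin\Omega$. So $v$, extended by $-\infty$, is subharmonic on $\C$. Its Riesz measure has mass at least $\sigma$ at each point of $\C\setminus\Omega$. At each point of $\Xi$ it has mass at least $\eta$ times the total multiplicity of the limit zeros there. On the other hand, the total mass is at most $\sigma$, because $v\le\sigma\log(1+|z|)+C$.

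Since $0$ is well placed for every $p$, the set $(\C\setminus\Omega)\cup\Xi$ has at least two points. Hence $\C\setminus\Omega$ is empty. For large $p$ the heavy disc $\overline\Delta(0,1)$ then lies in $G_p$, so it contains at least $n_0$ zeros of $\Pi_p$. The total mass is therefore at least $\eta n_0>\kappa\ge\sigma$. This contradiction proves the lemma.
\end{proof}

\begin{lem}\label{int}
Let $(\theta,\cL)$ be adapted to $H_1,\dots,H_q$, let $Z=\bigcup_{\La\in\cL}\ker\La$, and let $\eps>0$. There is $C$ such that, for all $f:\Delta\to\P^N$ with $f(0)\notin Z$ and all $1/2\le r<R<1$,
$$
\av{\lambda(f)}+\sum_{|a|<r}\Big(\nu_f(a)-\frac{Nw}2\Big)^+\log\frac r{|a|}\le(w+\eps)T_f(r)+C\,\cE_f(Z).
$$
\end{lem}

\begin{proof}
Write $\ell=\lambda_Z(f(0))$. Multiply each $\La\in\cL$ by a power of $\sqrt{-1}$ so that $|\arg\La f(0)|\le\pi/4$. There are only finitely many ways to do this, so the constants remain uniform. Now
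\begin{equation}\label{base}
\log|\La f(0)|\ge\log\|f(0)\|-\ell\qquad\text{for all }\La\in\cL'.
\end{equation}
Take $\kappa=Nw/2+\eps$, and choose $\eta$ so that $w'=w+\eps$. By continuity in $r$ we may assume that $\Pi$ has no zeros on $|z|=r$. Put
\begin{gather*}
\Sigma=\{a:|a|<r,\ \nu_f(a)>Nw/2\},\qquad R'=(r+R)/2,\\
G=\Delta(0,R')\setminus\Sigma,\qquad B=\Delta(0,r)\cap\{\delta>0\}.
\end{gather*}
Let $h_0=\sum_{a\in\Sigma}(\nu_f(a)-\kappa)\log|z-a|$. Let $h$ be the sum of $h_0$ and the Poisson integral of $S-h_0$ for the circle $|z|=r$. Then $S-h$ vanishes on this circle.

Every other boundary point $a$ of $B$ either lies in $\Sigma$ or is a zero of $\Pi$ of order at least $n_0$. Near it, $\delta(z)=|z-a|$ and $y_\La=\log|\La f|$. If $a\in\Sigma$, then \eqref{up} gives $S-h\le\eta\log|z-a|+O(1)$. If not, then $S-h\le(\eta n_0-\kappa)\log|z-a|+O(1)$. So Lemma \ref{main} applies. Since $0\in B$ and $\delta\le1$, it gives, together with \eqref{jen} and \eqref{base},
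\begin{equation}\label{J}
w'\big(\log\|f(0)\|-\ell\big)\le S(0)\le\av{S}-\sum_{a\in\Sigma}(\nu_f(a)-\kappa)\log\frac r{|a|}+C .
\end{equation}

Let $\rho(z)\le\delta(z)$ be the distance from $z$ to the union of $\C\setminus G$ and the zeros of $\Pi$. By \eqref{jen}, $y_\La\le\log|\La f|+n_0\log(1/\rho)$. So \eqref{up} gives, on $|z|=r$,
$$
S\le w'\log\|f\|-\lambda(f)+C\big(1+\log(1/\rho)\big).
$$
By Jensen's formula and \eqref{base}, the number $k$ of zeros $b$ of $\Pi$ in $\Delta(0,R')$ is at most $C(T_f(R)+\ell+1)/(R-r)$. For $t=(R-r)/(2k+2)$ we have
$$
\av{\log(1/\rho)}\le\log\frac1t+\sum_b\av{\log^+(t/|z-b|)}\le\log\frac1t+Ckt\le C\,\cE_f(Z).
$$
Inserting these estimates in \eqref{J} yields
$$
\av{\lambda(f)}+\sum_{a\in\Sigma}(\nu_f(a)-\kappa)\log\frac r{|a|}\le(w+\eps)T_f(r)+C\,\cE_f(Z).
$$
Finally, \eqref{fmt} gives
\begin{equation}\label{cnt}
N^{[1]}_f(r,H_1+\dots+H_q)\le\sum_jN_f(r,H_j)\le q\,(T_f(r)+\ell).
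\end{equation}
So $\kappa$ can be replaced by $Nw/2$ at the cost of $q\eps(T_f(r)+\ell)$. It remains to replace $\eps$ by $\eps/(q+1)$.
\end{proof}

\begin{lem}\label{grow}
Let $f$ be a holomorphic map of $\Delta$ into a projective space, and let $K\ge1$. Assume that
$$
T_f(r)\le K+C\Big(\log^+T_f(R)+\log\frac1{R-r}\Big)\qquad(1/2\le r<R<1).
$$
Then $T_f(1/2)\le C'K$ and $f^\#(0)\le2e^{C'K}$, where $C'$ depends only on $C$. In particular, a uniform bound $T_f(r)\le C\,\cE_f(Z)$ implies a Landau estimate outside $Z$.
\end{lem}

\begin{proof}
Let $M$ be the maximum of $t\,T_f(3/4-t)$ for $0\le t\le1/4$. For $r=3/4-t$ and $R=r+t/2$ we have $T_f(R)\le2M/t$. So the hypothesis gives $M\le K+C\log^+M+2C$. Hence $T_f(1/2)\le4M\le C'K$.

On $|z|\le1/2$ choose the representation with $\|f\|=1$ on the boundary circle. Then $\|f(0)\|=e^{-T_f(1/2)}$ and $\|f'(0)\|\le2$. This gives the bound for $f^\#(0)\le\|f'(0)\|/\|f(0)\|$.
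\end{proof}

The last lemma is the algebraic part of the proof of the theorem of Ru and Vojta. For a section $s$ of a line bundle with a fixed smooth metric we write $\lambda_s=-\log\|s\|$. We write $\lambda_D$ when $s$ defines the divisor $D$.

\begin{lem}\label{RV} {\rm(\cite[Section 6]{RV}, see also \cite{RW})}
Let $D_1,\dots,D_q$ be nonzero effective divisors in general position on a projective manifold $X$. Let $L$ be big, and let $0<b_j<\beta(L,D_j)$ be rational. Then there are an integer $k$ with $l=h^0(kL)\ge2$ and finitely many bases $\mathcal B$ of $H^0(X,kL)$ such that, on $X$,
$$
kl\sum_jb_j\lambda_{D_j}\le\max_{\mathcal B}\sum_{s\in\mathcal B}\lambda_s+O(1).
$$
\end{lem}

\section{Proofs of the Theorems.}

\begin{proof}[{\bf Proofs of Theorem \ref{T1} and Theorem \ref{T2}}]
Apply Lemma \ref{int} to the pair given by Lemma \ref{w1}. Then $w\le N+1+\eps$ and $Nw/2\le\kappa_N+N\eps/2$. In view of \eqref{cnt}, the first inequality of Theorem \ref{T1} follows after renaming $\eps$.

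For hyperplanes in general position we have $\sum_j\lambda_{H_j}\le\lambda+C$ and $\nu_f=\sum_j\nu(f,H_j)$. So \eqref{fmt} gives, for every $k>0$,
\begin{equation}\label{gp}
\begin{split}
qT_f(r)\le{}&\av{\lambda(f)}+\sum_{|a|<r}(\nu_f(a)-k)^+\log\frac r{|a|}\\
&+N^{[k]}_f\Big(r,\sum_jH_j\Big)+C .
\end{split}
\end{equation}
With $k=\kappa_N$ this proves the second inequality.

For Theorem \ref{T2}, take the pair given by Lemma \ref{w2} and put $\tau=2^{-(N+1)(N+2)}$. Lemma \ref{int} with $\eps=\tau/2$, and \eqref{gp} with $k=Nw/2$, give
$$
\frac\tau2\,T_f(r)\le\frac{N(N+2)}2\,N_f^{[1]}\Big(r,\sum_jH_j\Big)+C\,\cE_f(Z_0).
$$
This is the assertion.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
Passing to powers of the $Q_j$ only increases the multiplicities. So we may assume that they have a common degree $d$.

We first construct $P$. Let $\mathcal M$ be the field of fractions of the ring of holomorphic functions on $D$. Any $N+1$ of the $Q_j$ have nonzero resultant, so $\mathcal M[\omega]$ is finite over the algebra which they generate. It follows that the relations among $Q_1,\dots,Q_{N+2}$ over $\mathcal M$ form a principal ideal. Write a generator as
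$$
\sum_{I\in\mathcal I}a_I\,Q^I=0,
$$
where the $Q^I$ are monomials of some degree $e\le d^N$ in the $Q_j$, and the $a_I\not\equiv0$ are holomorphic. Each $Q_j$ is integral over the others, so each $Q_j^e$ occurs. No nonempty proper partial sum of this relation is zero, since it is not a multiple of the generator.

By the Nullstellensatz over $\mathcal M$, there is a holomorphic $b\not\equiv0$ with $|b(z)|\,\|\omega\|^d\le C\max_j|Q_j(z)(\omega)|$ locally uniformly in $z$. For $a=b^e\prod a_I$ we get, locally uniformly in $z$,
\begin{equation}\label{size}
C^{-1}|a(z)|\,\|\omega\|^{de}\le\max_I|a_I(z)Q^I(z)(\omega)|\le C\|\omega\|^{de}.
\end{equation}
Let $P$ be the product of $a$ and all nonempty proper partial sums of the relation. Write $\#\mathcal I=k+2$, and choose $m\ge2(N+2)\gamma_k$. Since $k$ is bounded in terms of $N$ and $d$, the integer $m$ can be chosen to depend only on them.

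Put $\varphi_p=|P(f_p)|/\|f_p\|^{\deg P}$. Let $Y_p$ be the union of the components of multiplicity less than $m$ of the divisors $\nu(f_p,Q_j)$. Call a ball $B(x_0,\rho)$ {\it small} if $B(x_0,13\rho)\Subset D$.

\smallskip\noindent
{\bf Claim.} {\it Let $B(x_0,\rho)$ be small and let $c>0$. Assume that, for each $p$, we have $\varphi_p\ge c$ on a subset $K_p\subset B(x_0,\rho)$ of measure at least $c$. Then a subsequence converges meromorphically on $B(x_0,\rho)$ to a mapping $f$ with $P(f)\not\equiv0$.}
\smallskip

Fix reduced representations of the $f_p$ on a ball slightly larger than $B(x_0,13\rho)$. By Fubini's theorem and the area bound, the functions
$$
n_p(x)=\int_0^{12\rho}\operatorname{area}\big(Y_p\cap B(x,t)\big)\,t^{1-2n}\,dt
$$
have bounded integrals over $B(x_0,\rho)$. So we can choose $x_p\in K_p$, outside the indeterminacy set of $f_p$, with $n_p(x_p)\le C$.

For almost every unit vector $v\in\C^n$, the disc $\zeta\mapsto x_p+12\rho\zeta v$ misses the indeterminacy set. Let $F=F_{p,v}$ be the restriction of $f_p$ to this disc. Let $N_{p,v}=\sum\log(1/|\zeta|)$, summed over the points $\zeta\in\Delta$ which are mapped into $Y_p$. By Jensen's formula, the mean of $N_{p,v}$ over $v$ is at most $Cn_p(x_p)$, so it is bounded.

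The functions $a_IQ^I(F)$ define a holomorphic map $g$ of $\Delta$ into $\P^k$, realized as in \eqref{diag}. All normalized factors of $P$ are bounded above, and $\varphi_p(x_p)\ge c$. Hence $|a(x_p)|$, the quotients $|Q_j(F)(0)|/\|F(0)\|^d$ and $\dist(g(0),Z_0)$ are bounded below. In particular, the counting function of the zeros of $a$ on the disc is bounded. By \eqref{size}, the divisor of common zeros of the $a_IQ^I(F)$ is dominated by the divisor of $a$, and
$$
|T_g(r)-de\,T_F(r)|\le C .
$$
A zero of $Q_j(F)$ which is not mapped into $Y_p$ has order at least $m$. Thus the counting function in Theorem \ref{T2}, for the map $g$, is at most
$$
N_{p,v}+\frac{(N+2)d}m\,T_F(r)+C .
$$
By the choice of $m$, Theorem \ref{T2} and Lemma \ref{grow} give $T_F(1/2)\le C(1+N_{p,v})$. Averaging over $v$, we find that the mean of $\log\|f_p\|-\log\|f_p(x_p)\|$ on $\partial B(x_p,6\rho)$ is bounded.

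We may assume that the coordinate $f_{p,0}$ has the largest modulus at $x_p$ for all $p$. By Jensen's formula, its divisor has bounded area in $B(x_p,5\rho)\supset B(x_0,4\rho)$. Also, the nonnegative function $\log(\|f_p\|/|f_{p,0}|)$ has bounded mean on $\partial B(x_p,5\rho/2)$. By Stoll's theorem we can pass to a subsequence and multiply the representations by units so that $f_{p,0}$ converges uniformly on $\overline B(x_0,7\rho/2)$ to a function $\not\equiv0$.

Now $\log^+\|f_p\|$ has bounded mean on $\partial B(x_p,5\rho/2)$. Being subharmonic, it is uniformly bounded on $B(x_p,2\rho)\supset B(x_0,\rho)$. Montel's theorem gives a subsequence converging meromorphically to some $f$. Then $\varphi_p\to|P(f)|/\|f\|^{\deg P}$ almost everywhere on $B(x_0,\rho)$. So $P(f)\not\equiv0$, and the Claim is proved.

\smallskip
If b) fails, a subsequence satisfies the hypothesis of the Claim on some small ball. There the limit of $\varphi_p$ along the resulting subsequence is positive almost everywhere. So, for large $p$ and with a new $c$, this subsequence satisfies the hypothesis on any given small ball which meets the first one. Cover $D$ by a sequence of small balls which starts with the first one and in which each later ball meets an earlier one. A diagonal argument gives a).
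\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T4}}]
The map $\pi(\xi)=(\xi_0^d:\dots:\xi_{N+1}^d)$ sends $F_d$ onto $\P^N$, realized as in \eqref{diag}. Choose $0<\eps<1-(N+2)\kappa_N/d$. Let $Z'$ be the exceptional set of Theorem \ref{T1} for $H_0,\dots,H_{N+1}$, and put $Z=\pi^{-1}(Z')$.

Let $f:\Delta\to F_d$ satisfy $f(0)\notin Z$, and put $g=\pi\circ f$. Then $T_g=dT_f+O(1)$, and $g$ intersects each $H_j$ with multiplicity at least $d$. So \eqref{fmt} gives
$$
N_g^{[1]}\Big(r,\sum_jH_j\Big)\le\frac{N+2}d\big(T_g(r)+\lambda_{Z'}(g(0))\big).
$$
Since $N^{[\kappa_N]}_g\le\kappa_NN^{[1]}_g$, Theorem \ref{T1} yields $T_g(r)\le C\,\cE_g(Z')$. By the inequality of \L ojasiewicz, $\cE_g(Z')\le C\,\cE_f(Z)$. Lemma \ref{grow} and subsection \ref{Lan} give the first two assertions. If $d>(N+2)\gamma_N$, the same argument works with Theorem \ref{T2} and $Z'=Z_0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T5}}]
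Embed $X$ in a projective space, with hyperplane section $H$. Choose a rational $\eps\in(0,1)$ such that $(1-\eps)\sum b_jD_j-(1+\eps)L$ is big. By Kodaira's lemma,
\begin{equation}\label{kod}
(1-\eps)\sum_jb_jD_j-(1+\eps)L\sim_\Q cH+E
\end{equation}
with $c>0$ and $E$ effective.

Take $k$, $l$ and the bases $\mathcal B$ from Lemma \ref{RV}. Nonzero sections $s$ of $kL$ correspond to hyperplanes $H_s\subset\P^{l-1}$. Apply Theorem \ref{T1} to the $H_s$ with $s$ in one of the bases, and let $Z'$ be the resulting union of hyperplanes. Let $Z\subsetneq X$ be the union of the supports of $E$, of the $D_j$, and of the divisors of the sections with $H_s\subset Z'$. Choose $m$ with $\kappa_{l-1}\le\eps klm\min_jb_j$.

Let $f$ be as in the theorem, with $f(0)\notin Z$. For a divisor $D$ put
$$
T_D(r)=\int_0^r\frac{dt}t\int_{\Delta(0,t)}f^*c_1(D).
$$
A change of the smooth metric alters this by a bounded term, uniformly in $f$ and $r$. If $D$ is effective and supported in $Z$, then
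$$
T_D(r)=\av{\lambda_D(f)}+N_f(r,D)-\lambda_D(f(0)).
$$
Here we may assume $\lambda_D\ge0$, and the inequality of \L ojasiewicz gives $\lambda_D(f(0))\le C(1+\lambda_Z(f(0)))$.

Let $g:\Delta\to\P^{l-1}$ be the composition of $f$ with the rational map given by $|kL|$. Let $\lambda_0=\min_s\lambda_s$ and $\nu_0=\min_s\nu(f,\operatorname{div}s)$, where $s$ runs over a fixed basis. Let $N_0$ be the counting function of $\nu_0$. For each of our finitely many sections,
$$
\lambda_s(f)=\lambda_{H_s}(g)+\lambda_0(f)+O(1),\qquad\nu(f,\operatorname{div}s)=\nu(g,H_s)+\nu_0 .
$$
Consequently
$$
kT_L(r)=T_g(r)+\av{\lambda_0(f)}+N_0(r)-\lambda_0(f(0))+O(1).
$$
As $\lambda_0$ is bounded below, it follows that $\cE_g(Z')\le C\,\cE_f(Z)$.

Compose the inequality of Lemma \ref{RV} with $f$. Comparing the logarithmic singularities of its two sides gives the same inequality for multiplicities. In the notation \eqref{lanu} for the hyperplanes $H_s$, we obtain
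\begin{gather*}
kl\sum_jb_j\lambda_{D_j}(f)\le\lambda(g)+l\lambda_0(f)+C,\\
kl\sum_jb_j\nu(f,D_j)\le\nu_g+l\nu_0 .
\end{gather*}
By the choice of $m$, the second line implies
$$
(1-\eps)kl\sum_jb_j\nu(f,D_j)\le(\nu_g-\kappa_{l-1})^++l\nu_0 .
$$
So Theorem \ref{T1} yields
\begin{align*}
(1-\eps)kl\sum_jb_jT_{D_j}(r)&\le(l+\eps)T_g(r)+l\big(\av{\lambda_0(f)}+N_0(r)\big)+C\,\cE_f(Z)\\
&\le(1+\eps)kl\,T_L(r)+C\,\cE_f(Z).
\end{align*}
By \eqref{kod} and $T_E(r)\ge-C\,\cE_f(Z)$, we get $cT_f(r)\le C\,\cE_f(Z)$. Lemma \ref{grow} and subsection \ref{Lan} complete the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C6}}]
We choose $L$ as in \cite{Le} and \cite{Au}. On the open simplex $a_j>0$, $\sum a_j=1$, the function $(\sum a_jD_j)^n/(\prod a_j)^{n/q}$ tends to infinity at the boundary, so it has a minimum. The function is homogeneous of degree zero. Hence, at the minimum, $L=\sum a_jD_j$ satisfies $a_jD_j\cdot L^{n-1}=L^n/q$ for all $j$.

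Siu's inequality for nef classes gives $\operatorname{vol}(L-tD_j)\ge L^n-nt\,L^{n-1}\cdot D_j$. For small $t>0$ the left side equals $(L-tD_j)^n$, so the inequality is strict, because $n\ge2$. Therefore
$$
\frac1{L^n}\int_0^\infty\operatorname{vol}(L-tD_j)\,dt>\frac{L^n}{2n\,L^{n-1}\cdot D_j}=\frac{q\,a_j}{2n}\ge a_j .
$$
By continuity and homogeneity of the volume, the left side still exceeds $a_j$ for suitable positive integers $a_1,\dots,a_q$. By Fatou's lemma it is then at most $\beta(L,D_j)$. Choose rational $b_j$ with $a_j<b_j<\beta(L,D_j)$. Then $\sum b_jD_j-L$ is ample, and Theorem \ref{T5} applies.
\end{proof}

\end{document}
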